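\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}

\newcommand{\tp}{\mathsf{top}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Pack}{\mathsf{Pack}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tr}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Cutwidth of Trees in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutwidth problem, also known as min-cut linear arrangement, asks to place the nodes of a graph on a line so that the largest number of edges passing between two consecutive nodes is as small as possible. We give a deterministic $O(n)$ time algorithm that finds the cutwidth and an optimal layout of any tree on $n$ nodes. The best previous bound was $O(n\log n)$, obtained by Yannakakis in 1985.

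Yannakakis also showed how to compute the number of pebbles needed for the black-white pebble game on a tree. We compute this number, and an optimal strategy, in $O(n)$ time as well.
\end{abstract}

\section{Introduction}

\emph{Graph layout} problems ask for an ordering of the nodes of a graph that minimizes some measure of the congestion or the length of its edges. They arise in circuit design, in storage allocation and in dynamic programming on graphs (see the survey~\cite{DPS02}). Nearly all of them are NP-hard, and much work has gone into finding their exact complexity on trees.

For several of these problems the answer is known. Ellis, Sudborough and Turner~\cite{EST94} computed the \emph{vertex separation} (or pathwidth) of an $n$-node tree in $O(n)$ time and an optimal layout in $O(n\log n)$ time. The latter was later reduced to $O(n)$, see Skodinis~\cite{Sko00}. The related \emph{node ranking} problem was solved in $O(n)$ time by Sch\"affer~\cite{Sch89}. The edge versions of such problems tend to be harder, because all edges at a node of high degree interact. For \emph{edge ranking}, a polynomial algorithm was given by de la Torre, Greenlaw and Sch\"affer~\cite{TGS95}, and linear time was reached by Lam and Yue~\cite{LY01} and by Mozes, Onak and Weimann~\cite{MOW08}.

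We study \emph{cutwidth}, the edge version of vertex separation. A \emph{layout} is a left-to-right ordering of the nodes, and a \emph{gap} is the space between two consecutive nodes. An edge \emph{crosses} a gap if its endpoints are on different sides of it. The \emph{width} of a layout is the largest number of edges crossing one gap, and the cutwidth of a graph is the smallest width of a layout.

\begin{itemize}
\item {\em The Cutwidth Problem.} Given a tree on $n$ nodes, find a layout of minimum width.
\end{itemize}

\noindent
Cutwidth is NP-hard on planar graphs of maximum degree three and on trees with edge weights~\cite{MS88}. For unweighted trees, Lengauer~\cite{Len82} gave a 2-approximation, and Chung, Makedon, Sudborough and Turner~\cite{CMST85} gave an exact algorithm that is polynomial for every fixed maximum degree. Yannakakis~\cite{Yan85} then solved the problem on all trees in $O(n\log n)$ time. Linear time has since been achieved in restricted cases: by Peng et al.~\cite{PHHKT00} for trees of maximum degree three, and by Thilikos, Serna and Bodlaender~\cite{TSB05} for graphs of constant cutwidth. To our knowledge, the bound for arbitrary trees has not been improved. We give a deterministic $O(n)$ time algorithm (Theorem~\ref{thm:main}), which is optimal. Our model is the standard RAM with $O(\log n)$-bit words.

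The second problem solved in~\cite{Yan85} is the \emph{black-white pebble game} on trees. This game, introduced by Cook and Sethi~\cite{CS76}, measures the number of registers needed to evaluate an expression when values may be guessed and verified later. We find an optimal strategy in $O(n)$ time (Theorem~\ref{thm:pebble}).

\vspace{0.04in} \noindent {\bf Our technique for the cutwidth problem.}
A tree with at least one edge has cutwidth at most $k$ exactly when deleting the edges of some path leaves components of cutwidth at most $k-1$. Descriptions of this kind go back to~\cite{Chu85,CMST85}. Unfolding the recursion gives a labeling of the edges that resembles an edge ranking, with a path in place of a single edge (Section~\ref{sec:labelings}). We can therefore use the framework of the ranking algorithms~\cite{Sch89,TGS95,LY01,MOW08}: work bottom-up, and lexicographically minimize the labels that are visible from the root of each subtree. Here the visible labels form a ternary number. The task at a node is to increase the numbers of its children so that they can be added without carries, while keeping the sum small (Section~\ref{sec:bottomup}). We call this the \emph{packing problem}.

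Our main contribution is a linear time algorithm for packing (Section~\ref{sec:packing}). If every number is rounded up to a power of three, packing becomes the scheduling of unit jobs in slots, which is solved by counting. We show that this rounding wastes \emph{at most one slot}, however many children there are. Moreover, the question of whether that slot can be saved reduces to a single smaller instance. This gives a fast feasibility test. Running the test for every digit of the answer would still be too slow, but a parity argument lets us run it only when the outcome either ends the computation or disposes of a number long enough to pay for the test.

Finally, we cannot afford to read the numbers of all children at every node. As in~\cite{MOW08}, we reuse the leading digits of the longest number and charge the work to the other children. These charges telescope to $O(n)$ (Section~\ref{sec:linear}).

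\vspace{0.04in} \noindent {\bf Our technique for the pebbling problem.}
Yannakakis~\cite{Yan85} treats pebbling as a layout problem in which nodes have heights. We simulate the heights by attaching leaves, so the pebbling number becomes the cutwidth of a tree on $3n$ nodes. Section~\ref{sec:pebbling} proves this directly, using the uncrossing argument of Bienstock and Seymour~\cite{BS91}.

\section{A Linear Time Reduction to Edge Labeling}\label{sec:labelings}

Label the edges of a tree with positive integers. An \emph{$i$-component} is a connected component of the forest obtained by deleting all edges with labels greater than $i$. The labeling is \emph{valid} if, for every $i$ and every $i$-component, the edges labeled $i$ in that component form a path (possibly empty). The \emph{height} of a labeling is its largest label, or $0$ if there are no edges. A path meets a subtree in a path, so the restriction of a valid labeling to a subtree is valid.

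\begin{lemma}\label{lem:layout}
A tree has cutwidth at most $k$ iff it has a valid labeling of height at most $k$. Given a valid labeling of height $k\le n$, a layout of width at most $k$ can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
We turn a layout of width at most $k$ into a labeling by induction on $k$. A single node needs no labels. Otherwise, let $Q$ be the path between the leftmost and the rightmost node. Every gap is crossed by an edge of $Q$. Hence, after deleting the edges of $Q$, every component inherits a layout of width at most $k-1$. Label the components by induction and label $Q$ with $k$.

Conversely, given a valid labeling, we build for $i=0,1,\ldots,k$ a layout of width at most $i$ for every $i$-component. The $0$-components are single nodes. An $i$-component with no edge labeled $i$ keeps its layout. Otherwise let $v_1,\ldots,v_q$ be its path labeled $i$. Deleting the edges of this path leaves $(i-1)$-components $C_1,\ldots,C_q$ with $v_r\in C_r$, and we concatenate their layouts in this order. The nodes $v_1,\ldots,v_q$ then appear from left to right. Thus a gap is crossed by at most one edge of the path, and all other edges crossing it belong to a single $C_r$.

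To implement this, bucket sort the edges by label. The edges with one label form node-disjoint paths, which we trace in time proportional to their total length. Layouts are linked lists, so a concatenation takes constant time. It remains to find the current component of a given node. Gabow and Tarjan~\cite{GT85} showed that $O(n)$ union and find operations take $O(n)$ total time if all unions are along edges of an $n$-node tree known in advance, as they are here.
\end{proof}

\section{A Bottom-Up Algorithm for Edge Labeling}\label{sec:bottomup}

We now look for a valid labeling of minimum height. Root the input tree $T$ arbitrarily and let $T_v$ be the subtree of a node $v$. For a child $c$ of $v$, the \emph{branch} $B_c$ consists of $T_c$ and the edge $vc$, and is rooted at $v$.

\subsection{Vectors and profiles}

A \emph{vector} is a sequence $x=(x_1,x_2,\ldots)$ over $\{0,1,2\}$ with finitely many nonzero entries. Its indices are called \emph{levels}, and $\tp(x)$ is the highest level with a nonzero entry, where $\tp(0)=0$. We compare vectors as ternary numbers: $x<y$ if $x_i<y_i$ at the highest level $i$ where they differ. Addition is entrywise, so a sum of vectors is a vector only if no entry exceeds $2$. In that case every partial sum is at most the whole sum.

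Let $e_j$ be the unit vector of level $j$. We write $x^{>j}$ and $x^{\le j}$ for the vectors that keep the indicated levels of $x$ and are zero elsewhere. Note that $x\le y$ implies $x^{>j}\le y^{>j}$. Define
\[
x\up j=x^{>j}+e_j .
\]
The \emph{truncation} $\tr{x}$ is obtained by zeroing all entries below the highest $1$ of $x$. If $x$ has no $1$ then $\tr{x}=x$. Clearly $\tr{x}\le x$ and $\tp(\tr{x})=\tp(x)$.

Consider a validly labeled rooted tree, and let $Q_i$ be the path labeled $i$ in the $i$-component of the root. Let $x_i\in\{0,1,2\}$ be the number of edges of $Q_i$ that have no other edge of $Q_i$ below them. We call $x$ the \emph{profile} of the labeling. Its top level is the height of the labeling. A valid labeling is \emph{anchored} if the root is an endpoint of $Q_i$ whenever $x_i=1$.

\begin{lemma}\label{lem:profiles}
Profiles combine as follows.
\begin{enumerate}
\item[(a)] Consider a valid labeling of $B_c$ in which $vc$ has label $j$ and $T_c$ has profile $x$. Then $x_j\le1$ and $B_c$ has profile $x\up j$. Conversely, if an anchored labeling of $T_c$ has a profile $x$ with $x_j\le1$ and no $1$ above level $j$, then labeling $vc$ with $j$ gives an anchored labeling of $B_c$.
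\item[(b)] In a valid labeling of $T_v$, the profile of $T_v$ is the sum of the profiles of its branches. Conversely, anchored labelings of the branches whose profiles sum to a vector form an anchored labeling of $T_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, only the components containing $v$ need to be examined.

(a) Let $Q_i$ refer to $T_c$. The edges labeled $i$ in the $i$-component of $v$ are none for $i<j$, those of $Q_i$ for $i>j$, and those of $Q_j$ together with $vc$ for $i=j$. Since $v$ is a leaf of $B_c$, the last set is a path iff $Q_j$ is empty or has $c$ as an endpoint. In that case it is a path descending from $v$, and it has exactly one lowest edge. Both claims follow.

(b) The edges labeled $i$ in the $i$-component of $v$ are the union of the paths $Q_i$ of the branches. No edge of one branch is below an edge of another, so the profiles add up. For the converse, at each level $i$ either at most one of these paths is nonempty, or exactly two are and both branches have entry $1$. In the latter case both paths end at $v$, so their union is a path. An entry $1$ in the sum comes from a single branch, whose path ends at $v$.
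\end{proof}

\subsection{The packing problem}

A \emph{code} is a vector whose lowest nonzero entry is $1$ and whose other entries are $0$ or $2$. A \emph{packing} of a multiset $M$ of codes assigns to every $y\in M$ a vector $w_y\ge y$ so that $L=\sum_y w_y$ is a vector. We call $L$ the \emph{load}. The packing is \emph{optimal} if $\tr{L}$ is at most the load of every packing of $M$. It is \emph{normal} if every $w_y$ has the form $y\up j$, where $y_j\le1$ and $j$ is not below the level of the $1$ in $y$. We then call $j$ the \emph{label} of $y$.

\begin{itemize}
\item {\em The Packing Problem.} Given a multiset of codes, find the labels and the load of a normal packing that is optimal.
\end{itemize}

\noindent
Section~\ref{sec:packing} shows that such a packing always exists. Using it, we label $T$ bottom-up and keep for every node $v$ a vector $u(v)$ satisfying the following.

\begin{invariant}\label{inv}
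The labeling of $T_v$ is anchored, $u(v)$ is the truncation of its profile, and $u(v)$ is at most the profile of every valid labeling of $T_v$.
\end{invariant}

For a leaf we set $u(v)=0$. Any other node $v$ is processed in three steps.
\begin{enumerate}
\item For every child $c$, let $p_c$ be the level of the $1$ in $u(c)$. If there is no $1$, let $p_c$ be the lowest level where $u(c)$ is $0$. The \emph{code of $c$} is $y(c)=u(c)\up p_c$.
\item Solve the packing problem for the codes of the children, obtaining a load $L$.
\item Give every edge $vc$ the label of $y(c)$, and set $u(v)=\tr{L}$.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
These steps maintain Invariant~\ref{inv}. Consequently, they produce a valid labeling of $T$ of minimum height.
\end{lemma}

\begin{proof}
Let $x$ be the profile of our labeling of $T_c$, and let $j\ge p_c$ be the label given to $vc$. The vectors $x$, $u(c)$ and $y(c)$ agree above level $p_c$ and have no $1$ there, and $x_{p_c}\le1$. Hence $x_j\le 1$, and by Lemma~\ref{lem:profiles}(a) the branch $B_c$ is anchored with profile $x\up j=y(c)\up j$. By Lemma~\ref{lem:profiles}(b), $T_v$ is anchored with profile $L$.

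Now take any valid labeling of $T_v$. We claim that the profile of each branch $B_c$ is at least $y(c)$. This suffices, because the profiles of the branches then form a packing, and so their sum is at least $\tr{L}$.

Let $x'$ be the profile of $T_c$ and $j'$ the label of $vc$ in this labeling, and write $u=u(c)$ and $p=p_c$. We know that $u\le x'$ and $x'_{j'}\le1$. Let $i$ be the highest level above $j'$ at which $u$ and $x'$ differ, or $i=j'$ if there is none. In both cases $u_i\le1$, while $x'\up j'$ agrees with $u$ above level $i$ and is nonzero at level $i$. Therefore $x'\up j'\ge u\up i$. It remains to check that $u\up i\ge u\up p=y(c)$ when $i\ne p$. If $i>p$, then $u_i=0$ and the inequality is decided at level $i$. If $i<p$, then the choice of $p$ forces $u_p=1$, so $u\up i=u\up p+e_i$.

At the root, the invariant says that no valid labeling has a profile with a smaller top level.
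\end{proof}

\section{A Linear Time Algorithm for the Packing Problem}\label{sec:packing}

The \emph{deadline} of a code $y$ is the least $j$ with $e_j\ge y$. A larger code never has a smaller deadline. A code with deadline $j$ is either \emph{short}, meaning $y=e_j$, or \emph{long}, meaning that $\tp(y)=j-1$ and $y_{j-1}=2$. For a long code, $\tail(y)=y-2e_{j-1}$ is again a code, with a deadline smaller than $j$.

Let $\Delta$ be the largest deadline in $M$, and let $D(M)$ be the sum of all deadlines. Up to a constant factor, $D(M)$ is the total number of digits in $M$. In this section we solve the packing problem in $O(D(M))$ time.

\subsection{Slots}

We think of level $i$ as consisting of two \emph{slots}, numbered $2i-1$ and $2i$. Accordingly, a vector $x$ with $\tp(x)=a>0$ has $\size(x)=2(a-1)+x_a$, and $\size(0)=0$. The size is monotone in $x$ and is not changed by truncation, so an optimal packing has a load of minimum size. We say that $M$ \emph{fits} in $s$ slots if it has a packing whose load has size at most $s$.

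To \emph{put} a code $y$ in a slot of level $i$ is to set $w_y=e_i=y\up i$. This is allowed if $i$ is at least the deadline of $y$. For $1\le j\le\Delta$, let $N_j$ be the number of codes with deadline at least $j$, and let
\[
t_j=N_j+2(j-1).
\]
List the codes by non-increasing deadline and put them in slots $s,s-1,s-2,\ldots$. A code with deadline $j$ gets a slot numbered at least $s-N_j+1$, and this is at least $2j-1$ if $t_j\le s$. So if all $t_j$ are at most $s$, we obtain a normal packing. We call it the \emph{plain} packing with $s$ slots.

The next lemma limits how much better any other packing can be. If $j$ is the deadline of some code, let $m_j$ be a smallest code with deadline $j$, and let $M_j^-$ consist of the codes with deadlines smaller than $j$. If $m_j$ is long, let $M_j^+$ be $M_j^-$ together with $\tail(m_j)$.

\begin{lemma}\label{lem:count}
Let $j$ be the deadline of some code in $M$, let $L$ be the load of a packing of $M$, and let $q=\sum_{i\ge j}L_i$.
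\begin{enumerate}
\item[(a)] $q\ge N_j-1$ and $\size(L)\ge q+2(j-1)$. In particular, $\size(L)\ge t_j-1$.
\item[(b)] If $q=N_j-1$, then $m_j$ is long, $L_{j-1}=2$, and $M_j^+$ has a packing with load at most $L^{\le j-2}$.
\item[(c)] If $q\le N_j$, then $M_j^-$ has a packing with load at most $L^{\le j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a code $y$ \emph{low} if $\tp(w_y)<j$. At most $q$ codes are not low.

(a) A low code $y$ satisfies $y\le w_y<e_j$. If its deadline is at least $j$, it must therefore be a long code with deadline exactly $j$, and $w_y$ has entry $2$ at level $j-1$. There is room for only one such code, so $q\ge N_j-1$. If $q>0$, the bound on the size holds because every entry of $L$ is at most $2$. If $q=0$, it follows from $L\ge m_j$.

(b) Now exactly one code $y$ with deadline at least $j$ is low, and $w_y$ fills level $j-1$. The other $N_j-1$ such codes account for the entire load on levels $j$ and above. Hence the vectors assigned to $M_j^-$ are zero above level $j-2$. Since $m_j\le y<e_j$, the code $m_j$ is long and
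\[
\tail(m_j)\le\tail(y)\le w_y-2e_{j-1}.
\]
Assign $w_y-2e_{j-1}$ to $\tail(m_j)$, and keep the vectors of $M_j^-$.

(c) There are at least $|M|-N_j=|M_j^-|$ low codes, and $M_j^-$ consists of the $|M_j^-|$ smallest codes of $M$. Assign to the $r$-th smallest code of $M_j^-$ the vector of the $r$-th smallest low code.
\end{proof}

\subsection{The feasibility test}

We want to decide whether $M$ fits in $s$ slots. If no $t_j$ exceeds $s$, the plain packing shows that it does. Otherwise we pass to a smaller instance.

\begin{lemma}\label{lem:step}
Let $j$ be the highest level with $t_j>s$. Then $j$ is the deadline of some code, and $M$ fits in $s$ slots iff $t_j=s+1$, the code $m_j$ is long, and $M_j^+$ fits in $2(j-2)$ slots.

In this case, every normal packing of $M_j^+$ whose load has size at most $2(j-2)$ extends to a normal packing of $M$. The extension adds to the load one unit for each of the slots $2j-3,\ldots,s$.
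\end{lemma}

\begin{proof}
If no code had deadline $j$, we would have $j<\Delta$ and $t_{j+1}=t_j+2>s$, contrary to the choice of $j$.

Suppose that a load $L$ has size at most $s$. Lemma~\ref{lem:count}(a) gives $s\ge q+2(j-1)\ge t_j-1\ge s$. Thus $t_j=s+1$ and $q=N_j-1$, and Lemma~\ref{lem:count}(b) gives the other two conditions.

Conversely, suppose that the three conditions hold. Apart from $m_j$, there are $N_j-1=s-2(j-1)$ codes with deadline at least $j$. Put them in slots $s,\ldots,2j-1$ by non-increasing deadline. This is allowed for the codes with deadline $j$, and also for those with a deadline $i>j$ because $t_i\le s$. Take a packing of $M_j^+$ on levels at most $j-2$, keep its vectors for $M_j^-$, and assign to $m_j$ the vector of its tail plus $2e_{j-1}$. This fills slots $2j-3$ and $2j-2$. If the packing of $M_j^+$ is normal then so is the new one, with $m_j$ receiving the label of its tail.
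\end{proof}

The \emph{feasibility test} applies Lemma~\ref{lem:step} repeatedly. It stops when one of the first two conditions fails, or when the current instance has a plain packing. In the second case, the extensions turn that packing into a normal packing of $M$ that fits in $s$ slots.

\subsection{Finding an optimal packing}

The procedure $\Pack(M)$ returns the empty packing if $M$ is empty. Otherwise, let $\sigma=\max_i t_i$ and let $j$ be the highest level with $t_j=\sigma$. This is the level used by Lemma~\ref{lem:step} for $s=\sigma-1$. The procedure distinguishes two cases, and makes at most one recursive call.

\vspace{0.04in} \noindent {\bf Case I: \boldmath$\sigma$ is odd.}
If $m_j$ is long, call $\Pack(M_j^+)$. If this call is made and its load has size at most $2(j-2)$, return the extension given by Lemma~\ref{lem:step} for $s=\sigma-1$. Otherwise return the plain packing of $M$ with $\sigma$ slots.

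\vspace{0.04in} \noindent {\bf Case II: \boldmath$\sigma$ is even.}
Run the feasibility test with $s=\sigma-1$. If it succeeds, return the packing it finds. Otherwise put the $N_j$ codes with deadline at least $j$ in slots $\sigma,\ldots,2j-1$ as in the plain packing, and pack the remaining codes by calling $\Pack(M_j^-)$.

\begin{lemma}\label{lem:pack}
$\Pack(M)$ returns a normal packing that is optimal.
\end{lemma}

\begin{proof}
We use induction on $D(M)$. By the plain packing and Lemma~\ref{lem:count}(a), the minimum size of a load is $\sigma-1$ or $\sigma$.

If the minimum size is an odd number $2a-1$, then every packing attaining it is optimal. Indeed, its truncated load is $e_a$, which is the smallest vector of size at least $2a-1$. This covers Case II when the test succeeds. It also covers Case I when the plain packing is returned. There, either $m_j$ is short or, by induction, $M_j^+$ does not fit in $2(j-2)$ slots, so by Lemma~\ref{lem:step} the minimum size is $\sigma$.

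Suppose that Case I returns an extension. Its load is $F+L'$, where $F$ has entry $2$ on levels $j-1,\ldots,(\sigma-1)/2$ and is zero elsewhere, and $L'$ is the load of $\Pack(M_j^+)$. The truncation of this load is $F+\tr{L'}$. Let $L$ be any load of $M$. If $\size(L)\ge\sigma$, then $L$ is larger than our load. If $\size(L)=\sigma-1$, then Lemma~\ref{lem:count}(a) gives $q=N_j-1=\sigma-1-2(j-1)$, so $L$ has entry $2$ on levels $j,\ldots,(\sigma-1)/2$. By Lemma~\ref{lem:count}(b) and induction,
\[
L=F+L^{\le j-2}\ge F+\tr{L'}.
\]

Finally, suppose that the test in Case II fails, so the minimum size is $\sigma$. The plain packing of $M$ shows that $M_j^-$ fits in $2(j-1)$ slots. Hence the load $L'$ of $\Pack(M_j^-)$ is zero on levels $j$ and above, and we do return a packing. Its load is $F+L'$, where now $F$ has entry $2$ on levels $j,\ldots,\sigma/2$. It suffices to compare it with a load $L$ of size $\sigma$, for which $N_j-1\le q\le N_j$. If $q=N_j-1$, then Lemmas~\ref{lem:count}(b) and~\ref{lem:step} imply that $M$ fits in $\sigma-1$ slots, a contradiction. So $q=N_j=\sigma-2(j-1)$, and by Lemma~\ref{lem:count}(c) and induction,
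\[
L=F+L^{\le j-1}\ge F+\tr{L'}.
\]
All returned packings are normal by construction.
\end{proof}

\subsection{The implementation}

\noindent {\bf Comparing codes.}
We store a code as the list of its nonzero entries from the highest level down, so a tail is reached by following one pointer. The \emph{suffixes} of a code are the code itself and its iterated tails. There are at most $D(M)$ suffixes in total, and we sort them once, before the recursion starts.

For this we use one bucket per deadline. For $j=1,\ldots,\Delta$, append the suffixes equal to $e_j$ to bucket $j$, and then scan this bucket, handing out consecutive ranks. When a scanned suffix is the tail of a longer suffix of the same code, append the longer one to the bucket of its deadline, which exceeds $j$. In each bucket the long suffixes arrive in the order of their tails and precede the short ones. By induction on $j$, the ranks thus agree with the order of vectors. This takes $O(D(M))$ time, and afterwards a comparison takes constant time.

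\vspace{0.04in} \noindent {\bf The table.}
For every level $i\le\Delta$ of the current instance we keep the list of codes with deadline $i$, their number, and the one of least rank, which serves as $m_i$. We also keep $N_i$ and the highest level attaining $\max\{t_1,\ldots,t_i\}$. The values $\sigma$ and $j$ are read off at level $\Delta$ in constant time.

\vspace{0.04in} \noindent {\bf The test.}
The outcome of the feasibility test can be found in $O(\Delta)$ time, regardless of the number of codes. We work on a copy of the numbers and the minima. Sweep $i$ from $\Delta$ down to $1$, keeping a counter of the current codes with deadline at least $i$. Whenever the counter is positive and $t_i>s$, check the first two conditions of Lemma~\ref{lem:step}. If they hold, reset the counter to zero, set $s=2(i-2)$, and update the number and the minimum at the deadline of $\tail(m_i)$. This deadline is smaller than $i$, so the sweep continues from level $i-1$.

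\begin{lemma}\label{lem:time}
The packing problem for a nonempty $M$ can be solved in $O(D(M))$ time.
\end{lemma}

\begin{proof}
We first run $\Pack$ with every call returning only the size of its load, which is all that the caller needs for its decision. The last call of the recursion costs $O(\Delta+1)$ for its own $\Delta$. We claim that the cost of every other call is at most proportional to the decrease of $D$ from its instance to the next one.

Suppose that $N_j\ge2$. This always holds in Case II, where $N_j=\sigma-2(j-1)$ is even and positive. All codes with deadline at least $j$ are discarded, except possibly for the tail of $m_j$. In particular, a code other than $m_j$ with deadline $\Delta$ is discarded, so $D$ drops by at least $\Delta$. This pays for the test and for rebuilding the table in $O(\Delta)$ time.

Suppose that $N_j=1$. Then we are in Case I, so no test is run, and $j=\Delta$. The only change is that $m_j$ is replaced by its tail, which has some deadline $j'<\Delta$. We insert the tail at level $j'$ in constant time. The values $N_i$ and $t_i$ are unchanged for $i\le j'$, so only the levels above $j'$ must be recomputed. This takes $O(\Delta-j')$ time, and $D$ drops by $\Delta-j'$.

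The first run therefore takes $O(D(M))$ time. It identifies the outermost call that returns a plain packing, a packing found by the test, or the empty packing. We now repeat the descent as far as that call and construct its packing there. During this second run, whenever a suffix is put in a slot, the level of the slot becomes the label of the original code. Each code is labeled once, so this run also takes $O(D(M))$ time. Every label is at most $\Delta+|M|$, and no $w_y$ has more nonzero entries than $y$. Hence the load can be summed within the same bound.
\end{proof}

\section{A Linear Time Algorithm for the Cutwidth Problem}\label{sec:linear}

Applying Lemma~\ref{lem:time} directly at every node may take quadratic time, since a code with many digits can be passed up a long path. We avoid this by packing only the low levels of the longest code.

\subsection{Reusing the longest code}

Let $v$ have children $c_1,\ldots,c_d$, where $y=y(c_1)$ has the highest top level among their codes. Let
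\[
K=d+\max_{r\ge2}\tp(y(c_r)),
\]
where an empty maximum is $0$. Split $y$ into $H=y^{>K}$ and $z=y^{\le K}$. The vector $z$ is a code or zero. Let $M'$ consist of $y(c_2),\ldots,y(c_d)$ and, if it is nonzero, $z$. We compute $\Pack(M')$, with load $L'$, and proceed as follows.
\begin{enumerate}
\item If $\tp(L')\le K$, keep the computed labels. The code $y$ receives the label of $z$ or, if $z=0$, the level of its own $1$. The load is $H+L'$.
\item Otherwise, label $y$ with the lowest level $p>K$ such that $H_p=0$, and give the other codes the distinct labels $K-d+1,\ldots,K-1$.
\end{enumerate}

\begin{lemma}\label{lem:reuse}
This gives a normal packing of the codes of the children of $v$ that is optimal.
\end{lemma}

\begin{proof}
The codes $y(c_2),\ldots,y(c_d)$ have deadlines at most $K-d+1$, so the labels in the second case are allowed. This also shows that if $z=0$ then the first case applies. The truncated load is then $y$, and every load is at least $y$.

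Assume that $z\ne0$, so $H$ contains no $1$. Both cases give a normal packing. The truncated load is $H+\tr{L'}$ in the first case and $H\up p$ in the second. With $p$ defined as above, it is at most $H\up p$ in both.

Let $L$ be the load of any packing, and let $w$ be the vector it assigns to $y$. Then $L^{>K}\ge w^{>K}\ge H$. If $L^{>K}>H$, let $i$ be the highest level where these two vectors differ. Then $H_i=0$, so $i\ge p$ and $L\ge H\up i\ge H\up p$, as required. If $L^{>K}=H$, then $w^{>K}=H$, so $w^{\le K}\ge z$ and all other assigned vectors are zero above level $K$. Thus $L^{\le K}$ is the load of a packing of $M'$, and $\tr{L'}\le L^{\le K}$. It follows that the first case applies and that $L\ge H+\tr{L'}$.
\end{proof}

\subsection{The running time}

We store $u(v)$ as a stack of its nonzero entries, with the lowest level exposed, and turn it into the code $y(v)$ in place. If the exposed entry is a $1$, nothing changes. Otherwise we pop the entries at levels $1,2,\ldots$ up to the first missing level, and push a $1$ at that level.

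A node $v$ takes over the stack of $y(c_1)$ and pops $z$ from it. If $z=0$, the stack already holds $u(v)$. Otherwise, in the first case above we push the nonzero entries of $\tr{L'}$. In the second case we pop the entries at levels $K+1,K+2,\ldots$ up to the first missing level $p$, and push a $1$ at level $p$.

\begin{theorem}\label{thm:main}
The cutwidth of a tree on $n$ nodes, and a layout attaining it, can be computed deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:reuse} we obtain a valid labeling of minimum height. By Lemma~\ref{lem:layout} this height is the cutwidth, which is less than $n$, and the labeling yields an optimal layout in $O(n)$ time. It remains to bound the time needed to find the labeling.

Let $g(v)=\tp(y(v))$, with $y(v)$ defined at the root in the same way as elsewhere. Let $d(v)$ be the number of children of $v$, and let $\mu(v)$ be the largest value of $g$ among them, or $0$ for a leaf. The sum of $g$ over all children but the first is
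\[
R(v)=\sum_{c\text{ child of }v}g(c)-\mu(v).
\]
At an internal node $v$, both $K$ and $D(M')$ are $O(d(v)+R(v))$. We charge every pop to the corresponding push. By Lemma~\ref{lem:time}, the remaining work at a node $v$, including all pushes, is $O(1+d(v)+R(v))$.

The codes of the children of $v$ can be packed by giving them the distinct labels $\mu(v)+1,\ldots,\mu(v)+d(v)$. Hence $\tp(u(v))\le\mu(v)+d(v)$, and so $g(v)\le\mu(v)+d(v)+1$. Every node is a child of at most one node, so
\[
\sum_v R(v)\le\sum_v\bigl(g(v)-\mu(v)\bigr)\le\sum_v\bigl(d(v)+1\bigr)<2n.
\]
The total time is therefore $O(n)$.
\end{proof}

\section{The Black-White Pebbling Problem}\label{sec:pebbling}

The game is played on a rooted tree $T$, and a node holds at most one pebble. At any time we may place a white pebble on an empty node, or remove a black pebble. If all children of a node $v$ hold pebbles, we may also place a black pebble on $v$ (if it is empty) or remove a white pebble from $v$. A \emph{strategy} starts and ends with no pebbles and places a pebble on the root at some point. A node may be pebbled many times.

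\begin{itemize}
\item {\em The Black-White Pebbling Problem.} Given a rooted tree, find a strategy that minimizes the largest number of pebbles present at one time.
\end{itemize}

\noindent
Let $b(v)$ be one more than the number of children of $v$. This is the degree of $v$, except at the root, where it is larger by one. Form $T^+$ by attaching new leaves to every node $v$ of $T$ until its degree is $2b(v)$. Each $v$ gets at least $b(v)$ new leaves, and $T^+$ has $3n$ nodes. We show that the optimal number of pebbles for $T$ equals the cutwidth of $T^+$.

\subsection{From a layout to a strategy}

\begin{lemma}\label{lem:tostrategy}
A layout of $T^+$ of width $k$ can be turned in $O(n)$ time into a strategy for $T$ with at most $k$ pebbles.
\end{lemma}

\begin{proof}
Sweep the nodes of $T$ from left to right. Between steps, the pebbled nodes are exactly the lower endpoints of the edges of $T$ that cross the current position. A pebble to the left of this position is black, and one to the right is white.

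At a node $v$, place white pebbles on the children of $v$ that lie to its right. Now all children of $v$ hold pebbles. If $v$ holds a white pebble, remove it, and otherwise place a black pebble on $v$. Then remove the black pebbles from the children of $v$, and also from $v$ if it is the root. This restores the property above.

During this step, at most $b(v)$ pebbles lie on $v$ and its children. Every other pebble corresponds to an edge that passes over $v$, and such an edge crosses the gaps on both sides of $v$. One of the gaps next to $v$ is also crossed by at least $b(v)$ of the $2b(v)$ edges of $T^+$ at $v$. Hence at most $k$ pebbles are present.
\end{proof}

\subsection{From a strategy to a layout}

For a set $Y$ of nodes of $T^+$, let $\cut(Y)$ be the number of edges with exactly one endpoint in $Y$. Following~\cite{BS91}, a \emph{$k$-crusade} is a sequence of sets $\emptyset=Y_0,Y_1,\ldots,Y_\ell=V(T^+)$ with $|Y_i\setminus Y_{i-1}|\le1$ and $\cut(Y_i)\le k$ for all $i\ge 1$.

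\begin{lemma}\label{lem:tolayout}
If $T$ has a strategy with at most $k$ pebbles, then $T^+$ has cutwidth at most $k$.
\end{lemma}

\begin{proof}
We first construct a $k$-crusade. At each moment of the strategy, define a set $X$ of nodes of $T$ by looking at the path from a node $v$ up to the root, including $v$. If the path holds a pebble, then $v\in X$ iff the first pebble on it is black. If it holds none, then $v\in X$ iff the root has been pebbled earlier. The set $X$ is empty at the start and contains all nodes of $T$ at the end.

Let $X^+$ be $X$ together with the new leaves attached to its nodes. The lower endpoint of every edge leaving $X^+$ holds a pebble, so $\cut(X^+)\le k$.

Placing a white pebble or removing a black one adds nothing to $X$. The other two moves act on a node $v$ whose children are all pebbled, and so can change the membership of $v$ only. Suppose that $v$ enters $X$. Just before or just after the move, $v$ and its children hold $b(v)$ pebbles. Thus at most $k-b(v)$ of the edges leaving $X^+$ are not incident to $v$. Let $a\le b(v)$ be the number of neighbors of $v$ in $X$. We add to $X^+$, one node at a time, first $b(v)-a$ new leaves of $v$, then $v$, and then its remaining new leaves. At no point are more than $b(v)$ edges at $v$ in the cut. The sets $X^+$, with these intermediate sets inserted, form a $k$-crusade.

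We now uncross it as in~\cite{BS91}. Among the $k$-crusades of the same length, choose one minimizing $\sum_i\cut(Y_i)$ and, subject to this, $\sum_i|Y_i|$. For each $i$ we have $\cut(Y_{i-1}\cup Y_i)\ge\cut(Y_i)$, as otherwise replacing $Y_i$ by the union would give a better crusade. Since the cut function is submodular, it follows that $\cut(Y_{i-1}\cap Y_i)\le\cut(Y_{i-1})$. Replacing $Y_{i-1}$ by the intersection therefore also gives a $k$-crusade, and minimality forces $Y_{i-1}\subseteq Y_i$. Ordering the nodes by the time at which they enter gives a layout of width at most $k$.
\end{proof}

\begin{theorem}\label{thm:pebble}
The black-white pebbling problem on a rooted tree with $n$ nodes can be solved deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
Build $T^+$, find an optimal layout of it by Theorem~\ref{thm:main}, and convert the layout into a strategy by Lemma~\ref{lem:tostrategy}. By Lemma~\ref{lem:tolayout}, no strategy uses fewer pebbles.
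\end{proof}

\begin{thebibliography}{99}

\bibitem{BS91}
D.~Bienstock and P.~Seymour.
Monotonicity in graph searching.
{\em J. Algorithms}, 12(2):239--245, 1991.

\bibitem{Chu85}
F.~R.~K. Chung.
On the cutwidth and the topological bandwidth of a tree.
{\em SIAM J. Algebraic Discrete Methods}, 6(2):268--277, 1985.

\bibitem{CMST85}
M.-J. Chung, F.~Makedon, I.~H. Sudborough, and J.~Turner.
Polynomial time algorithms for the min cut problem on degree restricted trees.
{\em SIAM J. Comput.}, 14(1):158--177, 1985.

\bibitem{CS76}
S.~Cook and R.~Sethi.
Storage requirements for deterministic polynomial time recognizable languages.
{\em J. Comput. Syst. Sci.}, 13(1):25--37, 1976.

\bibitem{TGS95}
P.~de~la Torre, R.~Greenlaw, and A.~A. Sch\"affer.
Optimal edge ranking of trees in polynomial time.
{\em Algorithmica}, 13(6):592--618, 1995.

\bibitem{DPS02}
J.~D\'iaz, J.~Petit, and M.~Serna.
A survey of graph layout problems.
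{\em ACM Comput. Surv.}, 34(3):313--356, 2002.

\bibitem{EST94}
J.~A. Ellis, I.~H. Sudborough, and J.~S. Turner.
The vertex separation and search number of a graph.
{\em Inf. Comput.}, 113(1):50--79, 1994.

\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
{\em J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{LY01}
T.~W. Lam and F.~L. Yue.
Optimal edge ranking of trees in linear time.
{\em Algorithmica}, 30(1):12--33, 2001.

\bibitem{Len82}
T.~Lengauer.
Upper and lower bounds on the complexity of the min-cut linear arrangement problem on trees.
{\em SIAM J. Algebraic Discrete Methods}, 3(1):99--113, 1982.

\bibitem{MS88}
B.~Monien and I.~H. Sudborough.
Min cut is NP-complete for edge weighted trees.
{\em Theor. Comput. Sci.}, 58:209--229, 1988.

\bibitem{MOW08}
S.~Mozes, K.~Onak, and O.~Weimann.
Finding an optimal tree searching strategy in linear time.
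In {\em SODA}, pages 1096--1105, 2008.

\bibitem{PHHKT00}
S.-L. Peng, C.-W. Ho, T.-s. Hsu, M.-T. Ko, and C.~Y. Tang.
Edge and node searching problems on trees.
{\em Theor. Comput. Sci.}, 240(2):429--446, 2000.

\bibitem{Sch89}
A.~A. Sch\"affer.
Optimal node ranking of trees in linear time.
{\em Inf. Process. Lett.}, 33(2):91--96, 1989.

\bibitem{Sko00}
K.~Skodinis.
Computing optimal linear layouts of trees in linear time.
In {\em ESA}, pages 403--414, 2000.

\bibitem{TSB05}
D.~M. Thilikos, M.~Serna, and H.~L. Bodlaender.
Cutwidth I: A linear time fixed parameter algorithm.
{\em J. Algorithms}, 56(1):1--24, 2005.

\bibitem{Yan85}
M.~Yannakakis.
A polynomial algorithm for the min-cut linear arrangement of trees.
{\em J. ACM}, 32(4):950--988, 1985.

\end{thebibliography}

\end{document}
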